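# Sparse graphs of large maximum degree are acyclically Δ-edge-colourable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju and Chandran proved that graphs of maximum average degree less than 4 have acyclic chromatic index at most $\Delta+3$. This was later lowered to $\Delta+2$. We prove that every graph $G$ satisfies
$$a'(G)\le\max\{\Delta,\ 10^{10},\ \lceil 2\cdot10^8\operatorname{mad}(G)\rceil\}.$$
Thus, in every class of bounded maximum average degree, exactly $\Delta$ colours are needed once $\Delta$ is large. The threshold is linear in the maximum average degree, which is optimal up to the constant.

## 1. Introduction

Graphs are finite and simple. An edge colouring is *acyclic* if it is proper and no cycle receives only two colours. The least number of colours in such a colouring of $G$ is $a'(G)$. Clearly $a'(G)\ge\Delta$, the maximum degree. Fiamčík [9] and Alon, Sudakov and Zaks [2] conjectured that $a'(G)\le\Delta+2$.

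Let $\operatorname{mad}(G)$ be the largest average degree of a subgraph of $G$. Basavaraju and Chandran [5] proved that $a'(G)\le\Delta+3$ if every induced subgraph $H$ has $|E(H)|\le2|V(H)|-1$. They call this *Property A*; it is equivalent to $\operatorname{mad}(G)<4$.

### Previous results

The best earlier results known to us are the following.

- **Property A.** Hou [11], and independently Wang et al. (see [15]), proved $a'(G)\le\Delta+2$. For each fixed $\varepsilon>0$, graphs with $\operatorname{mad}(G)<4-\varepsilon$ and large enough $\Delta$ have $a'(G)=\Delta$ [6].
- **Planar graphs.** Cranston [7] proved $a'(G)=\Delta$ for $\Delta\ge4.2\cdot10^{14}$, confirming a conjecture of Cohen, Havet and Müller.
- **Degenerate graphs.** The bound is $\Delta+1$ for 2-degenerate graphs [4] and $\Delta+5$ for 3-degenerate graphs [3]. For $d$-degenerate graphs with $d\ge4$, the bounds are $\lceil(d+1)\Delta/2\rceil+1$ [3] and $\lceil2\Delta+4\sqrt{d\Delta}\rceil$ [1].
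- **All graphs.** Kirousis, Livieratos and Singh [12] give $3.142(\Delta-1)+1$. Earlier preprints announced $2\Delta-1$ (arXiv:1901.07856) and $\Delta+o(\Delta)$ (arXiv:0803.1455). Neither claim would imply our results.

### New results

Let $\rho(G)$ be the largest eigenvalue of the adjacency matrix of $G$.

**Theorem 1.** If $k$ is an integer with $k\ge\max\{\Delta,\ 10^4\rho(G),\ 10^{10}\}$, then $a'(G)\le k$.

**Theorem 2.** Every graph $G$ satisfies $a'(G)\le\max\{\Delta,\ 10^{10},\ \lceil2\cdot10^8\operatorname{mad}(G)\rceil\}$.

Theorem 2 has the following immediate consequences.

1. Every graph with Property A and $\Delta\ge10^{10}$ has $a'(G)=\Delta$. The same holds under the much weaker hypothesis $\operatorname{mad}(G)\le50$.
2. Every $d$-degenerate graph with $\Delta\ge\max\{10^{10},4\cdot10^8d\}$ has $a'(G)=\Delta$. With no condition on $\Delta$, we get $a'(G)\le\Delta+O(d)$. A bound $\Delta+O_d(1)$ was previously known only for $d\le3$.
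3. Cranston's theorem extends to every proper minor-closed class, since such classes have bounded maximum average degree. For planar graphs, its threshold drops to $10^{10}$.

The linear dependence on $\operatorname{mad}(G)$ and $\rho(G)$ is necessary. A $\Delta$-regular graph with $\Delta\ge2$ has $\operatorname{mad}=\rho=\Delta$ and $a'>\Delta$, because the union of two disjoint perfect matchings contains a cycle.

We have not optimised the constants. For Property A with $\Delta<10^{10}-1$, we do not improve the bound $\Delta+2$. That bound cannot be improved for all $\Delta$, since $a'(K_4)=5$.

*Proof of Theorem 2 from Theorem 1.* We use a standard eigenvalue estimate (compare Hayes [10]). Let $y$ be a nonnegative unit eigenvector for $\rho=\rho(G)$, and let $\mu=\operatorname{mad}(G)$. Then
$$\sum_{uv\in E}\min(y_u^2,y_v^2)=\int_0^\infty\bigl|E(G[\{v:y_v^2>\tau\}])\bigr|\,d\tau\le\frac\mu2,\qquad\sum_{uv\in E}\max(y_u^2,y_v^2)\le\Delta.$$
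By Cauchy–Schwarz, $\rho=2\sum_{uv\in E}y_uy_v\le\sqrt{2\mu\Delta}$. If $k\ge\Delta$ and $k\ge2\cdot10^8\mu$, this is at most $k/10^4$. ∎

### Outline of the proof of Theorem 1

We sort the vertices into levels by the size of their Perron eigenvector entries. We then colour the edges in stages, from the top level down. In each stage, every vertex assigns its missing colours injectively to a star, so no spare colours are needed.

A local lemma shows that a stage can be completed if earlier stages have not ruled out too many choices. We guarantee this with potential functions, in the spirit of Raghavan's pessimistic estimators [13]. The number of stages is unbounded. However, adjacent vertices have nearby levels, so each potential changes in only $O(\log^2k)$ stages.

## 2. A weighted local lemma for injections

The lemma below combines the switching argument of Erdős and Spencer [8] with a counting induction in the style of Rosenfeld [14].

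Consider finitely many *blocks*. Each has its own finite sets of *rows* and *columns*, with at least as many columns as rows.

- A *cell* is a pair consisting of a row and a column of the same block.
- A *line* is a row or a column, viewed as a set of cells.
- A *matching* is a set of cells with no two in a line.
- An *assignment* is a matching that meets every row.

Suppose a matching $B$ has $b_i$ cells in block $i$, and that block has $n_i$ columns. Put
$$p(B)=\prod_i\frac1{n_i(n_i-1)\cdots(n_i-b_i+1)}.$$
Exactly $1/p(B)$ matchings use the same set of rows as $B$.

A *test* is a function on sets of cells, given as a finite sum
$$f(X)=\sum_jw_j\,\mathbf 1[B_j\subseteq X],$$
where $w_j>0$ and the $B_j$ are matchings, possibly empty. The test *meets* a line if some $B_j$ does. Its *cost* is
$$\|f\|=\sum_jw_j\,p(B_j)\,(16/9)^{|B_j|}.$$

**Lemma 3.** Let $\mathcal F$ be a finite family of tests, each with $f(\emptyset)<1$. Suppose that, for every line, the tests meeting it have total cost at most $1/4$. Then some assignment $\sigma$ satisfies $f(\sigma)<1$ for all $f\in\mathcal F$.

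*Proof.* For a set $S$ of cells, let $\Omega(S)$ be the set of assignments $\sigma$ such that $f(\sigma\cap S)<1$ for all $f\in\mathcal F$. Enlarging $S$ can only shrink $\Omega(S)$, and $\Omega(\emptyset)$ contains every assignment. We prove by induction on $|S|$ that
$$|\Omega(S)|\ge\tfrac34|\Omega(S\setminus\ell)|\quad\text{for every line }\ell.\tag{1}$$
The lemma follows by adding the rows one at a time.

Put $S'=S\setminus\ell$. We may assume $S'\ne S$. We first show that every matching $B$ satisfies
$$|\{\sigma\in\Omega(S'):B\subseteq\sigma\}|\le p(B)(16/9)^{|B|}|\Omega(S')|.\tag{2}$$
Obtain $S''$ from $S'$ by deleting the $2|B|$ lines through the cells of $B$. By induction, $|\Omega(S'')|\le(16/9)^{|B|}|\Omega(S')|$.

Let $B'$ be any matching on the same rows as $B$. Let $C$ and $C'$ be the sets of columns used by $B$ and $B'$. Choose a permutation $\pi$ of the columns, preserving each block, that takes $B$ to $B'$, maps $C'\setminus C$ onto $C\setminus C'$, and fixes all columns outside $C\cup C'$.

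Suppose $B\subseteq\sigma\in\Omega(S'')$. Each cell of $\pi\sigma$ that is not in $\sigma$ lies in a row or a column of $B$. Hence $\pi\sigma\cap S''\subseteq\sigma\cap S''$, and so $B'\subseteq\pi\sigma\in\Omega(S'')$.

The map $\sigma\mapsto\pi\sigma$ is injective. Thus each of the $1/p(B)$ matchings $B'$ lies in at least as many members of $\Omega(S'')$ as $B$ does. Every assignment contains exactly one such $B'$, so at most $p(B)|\Omega(S'')|$ members of $\Omega(S'')$ contain $B$. Since $\Omega(S')\subseteq\Omega(S'')$, this proves (2).

If $\sigma\in\Omega(S')\setminus\Omega(S)$, then $f(\sigma)\ge1$ for some test $f$ meeting $\ell$. By (2),
$$|\Omega(S')\setminus\Omega(S)|\le\sum_{f\text{ meets }\ell}\ \sum_{\sigma\in\Omega(S')}f(\sigma)\le\sum_{f\text{ meets }\ell}\|f\|\,|\Omega(S')|\le\tfrac14|\Omega(S')|.$$
This proves (1). ∎

## 3. Levels and stages

Fix $G$ and $k$ as in Theorem 1. We may assume that $G$ is connected and has an edge. The colours are $1,\dots,k$. Put
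$$\lambda=\frac k{10^4},\qquad D=2\lambda,\qquad q=\frac2k,$$
$$t=\log_2k,\qquad L=\lfloor t/4\rfloor,\qquad s=\Bigl\lfloor\frac k{500t}\Bigr\rfloor,\qquad M=k^{L+2}.$$
Then $\rho(G)\le\lambda$, $q\lambda=1/5000$, $t>33$ and $L\ge8$. We need three numerical facts:
$$sL\le k/2000,\qquad5000^{L-2}\ge k^2,\qquad2^{-s}M^{t^2}<1.\tag{3}$$

The first is immediate. The second follows from $5000>2^{12}$ and $L-2\ge t/6$. The latter holds for $t\le36$ because $L\ge8$, and for $t\ge36$ because $L\ge t/4-1$.

For the third, $k/t^5$ is increasing for $k\ge10^{10}$ and exceeds $10^{10}/34^5>200$. Hence $s>0.4t^4-1>t^4/3$, while $\log_2M=(L+2)t\le t^2/3$.

Let $A$ be the adjacency matrix of $G$. By the Perron–Frobenius theorem, it has a positive eigenvector $\varphi$ with eigenvalue $\rho(G)$. Define the *level* of a vertex $v$ by $h(v)=\lfloor\log_2\varphi(v)\rfloor$.

**Lemma 4.**

(a) At most $2\lambda^j$ walks of length $j$ start at a given vertex $v$ and end at level at least $h(v)$. In particular, $v$ has at most $D$ neighbours at level at least $h(v)$.

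(b) The levels of adjacent vertices differ by at most $t-1$.

(c) For $j\ge2$, there are at most $k\lambda^{j-2}$ walks of length $j$ from one given vertex to another.

*Proof.* (a) Summing $\varphi$ over the final vertices of all walks of length $j$ from $v$ gives $(A^j\varphi)(v)\le\lambda^j\varphi(v)$. Each walk under consideration contributes more than $\varphi(v)/2$.

(b) Adjacent vertices $u,w$ satisfy $\varphi(u)\le\lambda\varphi(w)$. So $h(u)-h(w)<\log_2\lambda+1<t-1$.

(c) The number of walks from $u$ to $w$ is $\mathbf 1_{N(u)}^{\mathsf T}A^{j-2}\mathbf 1_{N(w)}$. Both vectors have norm at most $\sqrt k$, and $A$ has operator norm at most $\lambda$. ∎

Call the end of an edge with higher level its *head* and the other end its *tail*, breaking ties arbitrarily. By Lemma 4(a), **each vertex is the tail of at most $D$ edges**.

Partition the edges into an ordered sequence of *stages*. Go through the levels from highest to lowest, and create two stages for each level $j$:

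1. the edges with both ends at level $j$;
2. the edges with head at level $j$ and tail at a lower level.

When a stage is under consideration, its edges are *new*. Edges of earlier stages are *old*, and edges of later stages are *future* edges.

**Lemma 5.** Let $e$ be a new edge with head $v$ and tail $x$.

(a) At most $D$ edges at $x$ are old or new. Every old edge at $x$ has tail $x$.

(b) At most $D$ edges at $v$ are old or have tail $v$.

(c) Every old edge has an end at level at least $h(v)$.

*Proof.* Either $h(x)<h(v)$, or the current stage is the first stage of level $h(x)$. In both cases, no edge with head $x$ is old, and every edge from $x$ to a lower level is a future edge. Now (a) follows from Lemma 4(a).

An edge from $v$ to a lower level is not old and has head $v$. So (b) also follows from Lemma 4(a). Part (c) follows from the order of the stages. ∎

## 4. Witnesses

We view a partial edge colouring as a set of (edge, colour) pairs. Two kinds of obstruction must be controlled.

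- For a vertex $v$, let $U(v)$ be the set of edges whose tail is a neighbour of $v$. Then $|U(v)|\le kD$. No colour should be used too often on $U(v)$.
- For an edge $e$ with head $v$ and tail $x$, let $G_e$ be the spanning subgraph formed by the stages before that of $e$. Given a proper colouring of $G_e$, call a colour $\alpha$ *blocked for $e$* if it is missing at both $v$ and $x$, and some $v$–$x$ path in $G_e$ is coloured $\beta,\alpha,\beta,\dots,\alpha,\beta$ for some colour $\beta$. Such a path has length at least 3. Not too many colours should be blocked for $e$.

Accordingly, a *target* is either a vertex–colour pair $(v,\alpha)$ or an edge $e$. The *root* of $(v,\alpha)$ is $v$, and the root of $e$ is its head.

**Lemma 6.** For each target $r$ there is a finite multiset $\mathcal W_r$ of partial colourings, called *witnesses*, with the following properties.

(i) Each witness colours at most $sL$ edges. All their ends lie within distance $L$ of the root.

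(ii) $\sum_{W\in\mathcal W_r}q^{|W|}\le(k/40)^s$.

(iii) If $r=(v,\alpha)$ and a partial colouring $c$ uses $\alpha$ on at least $k/10$ edges of $U(v)$, then $c$ contains at least $(k/20)^s$ members of $\mathcal W_r$.

(iv) If $r=e$ and a proper colouring $c$ of $G_e$ blocks at least $k/10$ colours for $e$, then $c$ contains at least $(k/20)^s$ members of $\mathcal W_r$.

Witnesses are counted with multiplicity throughout.

*Proof.* **Targets $(v,\alpha)$.** For each sequence of $s$ distinct edges of $U(v)$, take the witness that colours them all $\alpha$. Property (i) is clear. The sum in (ii) is at most $(kDq)^s=(2D)^s\le(k/40)^s$. In (iii), $c$ contains at least $(k/10-s)^s\ge(k/20)^s$ witnesses.

**Targets $e$.** Let $e$ have head $v$ and tail $x$. Let $W$ be a proper partial colouring of $G_e$. A *$W$-step* is a coloured path $P$ in $G_e$ such that:

- $P$ starts at $v$, has length between 2 and $L$, and is coloured $\beta,\alpha,\beta,\dots$ for some distinct colours $\beta,\alpha$;
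- $W\cup P$ is a proper partial colouring;
- no edge of $P$, except possibly the first, is coloured by $W$;
- at least one of the following holds:
  - **(A)** $P$ has length $L$;
  - **(B)** $P$ ends at $x$, has length at least 3, and has no edge coloured by $W$;
  - **(C)** $W$ uses $\beta$, and $P$ ends at $x$ or at an end of a $\beta$-edge of $W$.

Consider all sequences $(P_1,\dots,P_s)$ in which $P_i$ is a $W_{i-1}$-step, where $W_0=\emptyset$ and $W_i=W_{i-1}\cup P_i$. Each sequence contributes the witness $W_s$ to $\mathcal W_e$. Property (i) is clear.

To prove (ii), it suffices to show that whenever $|W|\le sL$,
$$\sum_{W\text{-steps }P}q^{|P\setminus W|}\le k/40.\tag{4}$$
We bound the contribution of each type.

*Type (A).* By Lemma 5(c), one of the last two vertices of $P$ has level at least $h(v)$. By Lemma 4(a), there are at most $2\lambda^L+2\lambda^{L-1}k\le4k\lambda^{L-1}$ such paths. Each has at most $k^2$ colourings, and $|P\setminus W|\ge L-1$. By (3), the contribution is at most
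$$4k^3(q\lambda)^{L-1}\le4k/5000<k/1000.$$

*Type (B).* By Lemma 4(c), the contribution is at most
$$k^2\sum_{j\ge3}k\lambda^{j-2}q^j=4k/4999<k/1000.$$

*Type (C).* There are at most $3sL$ choices for the pair consisting of $\beta$ and the last vertex of $P$: choose an edge of $W$, and then one of its ends or $x$. There are at most $k$ choices for $\alpha$. The part $P\setminus W$ is a path of positive length. It starts either at $v$ or at the other end of the unique $\beta$-edge of $W$ at $v$, giving at most two choices. By Lemma 4(c), the sum of $q^{\text{length}}$ over paths with two prescribed ends is at most
$$q+\sum_{j\ge2}k\lambda^{j-2}q^j<7/k.$$
So the contribution is at most $3sL\cdot k\cdot2\cdot7/k=42sL\le0.021k$.

The three contributions sum to at most $0.023k<k/40$. This proves (4), and hence (ii).

To prove (iv), fix for each blocked colour $\alpha$ a path $Q_\alpha$ showing that it is blocked. The other colour of $Q_\alpha$ appears at $v$, so that colour is not blocked.

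Take any sequence $\alpha_1,\dots,\alpha_s$ of distinct blocked colours. Define $P_i$ recursively by following $Q_{\alpha_i}$ from $v$. Stop as soon as one of the following occurs:

- $L$ edges have been traversed;
- $x$ is reached;
- at least one edge has been traversed, and the next edge is coloured by $W_{i-1}$.

The colouring $W_{i-1}$ does not use $\alpha_i$, so $P_i$ has at least two edges. Also $W_{i-1}\cup P_i\subseteq c$ is proper. The first stopping rule gives type (A). The second gives type (C) if $W_{i-1}$ colours the first edge, and type (B) otherwise. The third gives type (C), since the next edge cannot have colour $\alpha_i$.

Hence each $P_i$ is a $W_{i-1}$-step, and we obtain a witness contained in $c$. The second edge of $P_i$ has colour $\alpha_i$, so different colour sequences give different sequences of steps. There are at least $(k/10-s)^s\ge(k/20)^s$ colour sequences. ∎

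## 5. Proof of Theorem 1

### 5.1 The invariant

Let $c$ colour exactly the edges of some initial sequence of stages. For each target $r$, define
$$\Phi_r(c)=\Bigl(\frac{20}k\Bigr)^s\sum_Wq^{|W\setminus c|}.$$
The sum runs over the witnesses $W\in\mathcal W_r$ that agree with $c$ on every edge coloured by both.

Call a stage *relevant to $r$* if some member of $\mathcal W_r$ colours one of its edges. By Lemmas 6(i) and 4(b), the heads of all witness edges for $r$ occupy at most $2L(t-1)+1\le t^2/2$ levels. So at most $t^2$ stages are relevant to $r$.

We colour the stages in order and maintain the following.

> **Invariant.** The colouring $c$ is acyclic, and $\Phi_r(c)\le2^{-s}M^{n_r}$ for every target $r$, where $n_r$ is the number of completed stages relevant to $r$.

The empty colouring satisfies the invariant by Lemma 6(ii). Suppose that a colouring $c$ of the old edges satisfies it. It remains to extend $c$ to the new edges while preserving the invariant.

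By (3), $\Phi_r(c)<1$ for all $r$. Each witness contained in $c$ contributes $(20/k)^s$ to $\Phi_r(c)$. Lemma 6(iii) and (iv) therefore give:

- **(I1)** for every $v$ and $\alpha$, fewer than $k/10$ edges of $U(v)$ have colour $\alpha$;
- **(I2)** for every new edge $e$, fewer than $k/10$ colours are blocked for $e$.

### 5.2 Blocks

We apply Lemma 3 with one block for each vertex $v$ that is the head of a new edge. Its rows are the new edges with head $v$. Its columns are the pairs $(v,\alpha)$ for which $\alpha$ is missing at $v$ in $c$. We write a cell as $(e,\alpha)$, so that an assignment is a colouring of the new edges.

Since $\deg(v)\le k$, each block has at least as many columns as rows. By Lemma 5(b), it has at least $k-D$ columns. Every line has at most $k$ cells.

If a matching $B$ has at most $k/2000$ cells in each block, then $p(B)\le(0.99k)^{-|B|}$. Consequently
$$p(B)(16/9)^{|B|}\le q^{|B|}.\tag{5}$$

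### 5.3 Tests that ensure acyclicity

A *conflict* is a matching of one of the following types.

1. A single cell $(e,\alpha)$ such that $\alpha$ appears on an old edge at the tail of $e$.
2. Two cells $(e,\alpha),(e',\alpha)$, where $e$ and $e'$ are adjacent edges in different blocks.
3. A nonempty matching $B$ such that $c\cup B$ is proper and contains a two-coloured cycle whose new edges are exactly those of $B$.

If an assignment $\sigma$ contains no conflict, then $c\cup\sigma$ is acyclic. Indeed, the definition of the blocks and types 1 and 2 ensure that it is proper. Any two-coloured cycle would contain a new edge, and hence give a conflict of type 3.

For each conflict $B$, use the test $\mathbf 1[B\subseteq X]$. A conflict has at most two cells in each block, so by (5) this test has cost at most $q^{|B|}$. We now count the conflicts that meet a line.

**Claim 1.** Every line contains at most $k/10+D$ conflicts of size one.

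*Proof.* A row contains at most $D$ conflicts of type 1, by Lemma 5(a). It contains fewer than $k/10$ single-cell conflicts of type 3, by (I2).

Now consider a column $(v,\alpha)$. If $(vx,\alpha)$ has type 1, then the old $\alpha$-edge at $x$ has tail $x$ by Lemma 5(a), so it lies in $U(v)$. Different vertices $x$ give different edges. By (I1), there are fewer than $k/10$ such cells.

If $(vx,\alpha)$ has type 3, the other colour $\beta$ of its cycle appears on an old edge at $v$. By Lemma 5(b), there are at most $D$ choices for $\beta$. Each determines $x$, as the other end of the maximal old $\alpha,\beta$-path from $v$. ∎

The orientation count in the next proof is modelled on the cycle count for degenerate graphs in [1].

**Claim 2.** The number of type 3 conflicts of size $m$ containing a given cell is at most
$$2D\quad(m=2),\qquad2Dk\quad(m=3),\qquad2k(4Dk)^{(m-2)/2}\quad(m\ge4).$$

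*Proof.* Fix the cell $(e,\alpha)$, and let $x$ be the tail of $e$. We count the possible coloured cycles $Z$. Write $\beta$ for the other colour of $Z$.

Suppose first that we know $\beta$ and a coloured subpath of $Z$ containing $e$. Let $N_j$ be the largest possible number of ways to complete $Z$ using exactly $j\ge1$ further new edges.

Walk around $Z$ from either end of the known subpath. At each vertex the next colour is known. If an old edge there has that colour, it must be the next edge, because $c\cup B$ is proper for the conflict $B$ that $Z$ defines. Thus only the new edges require choices.

There are at most $D$ choices for a new edge traversed from tail to head, and at most $k$ choices in any case. The last new edge requires no choice, since its far end is found by following the forced old edges from the other end of the known subpath. This gives the first two bounds in
$$N_1\le1,\qquad N_2\le k,\qquad N_j\le(4Dk)^{j/2}/D.\tag{6}$$

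For the third bound, first prescribe the directions of the $j$ new edges along the cycle, in $2^j$ ways. Then walk in a direction in which at least half of them go from tail to head. The product of the $j$ bounds, each equal to $D$ or $k$, is at most $(Dk)^{j/2}$. The last factor, which is at least $D$, can be omitted.

If $m=2$, one of the two edges adjacent to $e$ on $Z$ is old. By Lemma 5, this leaves at most $2D$ choices for $\beta$. Each has at most one completion.

If $m\ge3$, choose the other edge of $Z$ at $x$. By Lemma 5(a), there are at most $D$ choices. If this edge is old, it determines $\beta$. If it is new, there are at most $k$ choices for $\beta$. So there are at most $DN_{m-1}+DkN_{m-2}$ cycles. By (6), this is at most $2Dk$ for $m=3$. For $m\ge4$, since $4D\le k$, it is at most
$$(4Dk)^{(m-1)/2}+k(4Dk)^{(m-2)/2}\le2k(4Dk)^{(m-2)/2}.\qquad∎$$

By Lemma 5(a) and (b), each cell also lies in at most $2D$ conflicts of type 2. Put $\gamma=D/k=2\cdot10^{-4}$. The conflict tests meeting any one line have total cost at most
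$$\begin{aligned}
&\Bigl(\frac k{10}+D\Bigr)q+k\Bigl(4Dq^2+2Dkq^3+\sum_{m\ge4}2k(4Dk)^{(m-2)/2}q^m\Bigr)\\
&\qquad=\frac15+2\gamma+16\gamma+16\gamma+\frac{128\gamma}{1-4\sqrt\gamma}\ \le\ \frac15+170\gamma=0.234.
\end{aligned}\tag{7}$$

### 5.4 Tests that control the potentials

Let $r$ be a target to which the current stage is relevant. Split each witness $W\in\mathcal W_r$ into its old, new and future parts $W^{\rm old},W^{\rm new},W^{\rm fut}$. Put $T_r=2^{-s}M^{n_r+1}$, and define the test
$$f_r(X)=\frac1{T_r}\Bigl(\frac{20}k\Bigr)^s\sum_Wq^{|W^{\rm fut}|}\,\mathbf 1[W^{\rm new}\subseteq X].$$
The sum runs over the witnesses for which $W^{\rm old}\subseteq c$ and $W^{\rm new}$ is a matching of cells.

No other witness can agree with $c\cup\sigma$ for an assignment $\sigma$. Hence every assignment satisfies
$$f_r(\sigma)=\Phi_r(c\cup\sigma)/T_r.\tag{8}$$

Each witness has at most $sL\le k/2000$ edges. So (5) and the invariant give
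$$f_r(\emptyset)\le\|f_r\|\le\Phi_r(c)/T_r\le1/M<1.$$

If $f_r$ meets a line in the block of a vertex $u$, then the root of $r$ is within distance $L$ of $u$. There are at most $2k^L$ such vertices, and each is the root of at most $2k$ targets. Thus the tests $f_r$ meeting any one line have total cost at most
$$4k^{L+1}/M=4/k.\tag{9}$$

### 5.5 Completing the stage

By (7) and (9), the total cost of all tests meeting any line is at most $0.234+4/k<1/4$. Lemma 3 gives an assignment $\sigma$ on which every test has value less than 1.

This assignment contains no conflict, so $c\cup\sigma$ is acyclic. If the current stage is relevant to $r$, then (8) gives $\Phi_r(c\cup\sigma)<2^{-s}M^{n_r+1}$. Otherwise $\Phi_r(c\cup\sigma)=\Phi_r(c)$. The invariant is therefore preserved.

After the last stage we have an acyclic edge colouring of $G$ with at most $k$ colours. This proves Theorem 1. ∎
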